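\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weighted words and powers of Coxeter elements]{Weighted words, powers of Coxeter elements, and green mutation sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word in the simple reflections of a Coxeter group is reduced if and only if its letters admit positive weights satisfying one linear inequality for each pair of consecutive occurrences of a generator. As a consequence, a word is reduced whenever any two occurrences of a generator are separated by the fraction $2/\rho$ of its neighbors, where $\rho$ is the spectral radius of the Coxeter graph and neighbors are measured by its Perron--Frobenius vector. The constant $2$ is best possible. This strengthens the theorems of Kleiner--Pelley and Speyer on powers of Coxeter elements, which need all the neighbors. The same criterion characterizes the green mutation sequences of a valued quiver, oriented cycles allowed. We apply it to prove two conjectures on algebraic entropy, due to Fordy--Hone and Galashin--Pylyavskyy.
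\end{abstract}

\maketitle

\section*{Introduction}

Let $\W$ be an irreducible Coxeter group with simple reflections $\sigma_1,\dots,\sigma_n$ and Cartan matrix $A=(a_{ij})$, and let $c$ be a Coxeter element, the product of all the $\sigma_i$ in some order. Howlett showed that $c$ has infinite order when $\W$ is infinite \cite{How}. Kleiner and Pelley proved that all powers of $c$ are reduced words when $\W$ is the infinite Weyl group of a symmetrizable generalized Cartan matrix \cite[Theorem 2.8]{KP}, extending a result of Fomin and Zelevinsky on bipartite $c$ \cite[Corollary 9.6]{FZ}. Speyer removed the restriction on $A$ \cite{Sp}. His theorem, reproved by H.~Eriksson and K.~Eriksson \cite{EE}, says that a word in an infinite $\W$ is reduced if any two occurrences of a letter are separated by all its neighbors in the Coxeter graph. Marquis later described the elements $w$ satisfying $\ell(w^m)=|m|\ell(w)$ for all $m$, in terms of conjugacy classes and normalizers of finite parabolic subgroups \cite{Mq}.

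In this paper we replace the condition on neighbors with one that is necessary and sufficient for every word in every Coxeter group. We prove (Theorem \ref{reduced}) that $\sigma_{x_1}\cdots\sigma_{x_s}$ is reduced if and only if there are positive numbers $\omega_1,\dots,\omega_s$ satisfying
\[
\omega_p+\omega_q\le\sum_{p<k<q}|a_{x_kx_q}|\,\omega_k
\]
whenever $p<q$ are consecutive occurrences of the same letter. Taking the weights from a Perron--Frobenius eigenvector of $2\,\Id-A$, with eigenvalue $\rho$, we find that the fraction $2/\rho$ of the neighbors is enough, and that the constant $2$ cannot be lowered (Theorem \ref{fraction}). Since $\rho\ge2$ precisely when $\W$ is infinite, the theorems of Kleiner--Pelley and Speyer follow.

For reduced words of the longest element of a finite Weyl group, the above inequalities define the Lusztig cone \cite{Lu,Ma}. The corresponding equalities govern the numbers game \cite[Section 4.3]{BB} and give the easy half of the criterion. Our contribution is the other half: any positive solution of the inequalities forces the word to be reduced. As in \cite{EE}, we follow a root along the word until it changes sign. Weights that depend only on the letter go back to Vinberg's additive functions \cite{Vi}.

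The proof uses nothing about roots except that each is positive or negative (Theorem \ref{criterion}). It therefore applies to the $c$-vectors of cluster theory. The sequences of sinks studied in \cite{KP} can be replaced with arbitrary mutation sequences of valued quivers, reduced words with green sequences, and Coxeter elements with mutation loops (Theorem \ref{green} and Corollary \ref{loops}). This lets us estimate the degrees of the iterates of a loop, following the approach that Ishibashi and Kano used for sign-stable loops \cite{IK}; we do not assume sign stability. Theorem \ref{periodone} proves the formula for the algebraic entropy of period one quivers conjectured by Fordy and Hone \cite[Conjecture 3.1]{FH}. Special cases were obtained in \cite{IK}, and it is reported in \cite{HLK} that the part of the conjecture on positivity of the entropy can be proved with Newton polytopes. Theorem \ref{bipartite} computes the entropy of a bipartite recurrent quiver and shows that it vanishes if there is a weakly subadditive labeling. Galashin and Pylyavskyy conjectured this and proved the converse \cite{GP}. We obtain polynomial growth of degrees, but not the finer quadratic growth that they also predict.

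\section{Preliminaries}

We fix $n\ge2$, put $I=\{1,\dots,n\}$, and denote by $e_1,\dots,e_n$ the standard basis of $\mathbb R^n$. We write $v>0$ if the vector $v$ is nonzero and has no negative coordinate, and $v<0$ if $-v>0$. A vector is \emph{strictly positive} if all its coordinates are positive. The operation $[t]_+=\max(t,0)$ is applied to vectors and matrices entrywise, and $\rho(M)$ is the spectral radius of a matrix $M$.

A \emph{word} is a sequence $S=x_1,\dots,x_s$ in $I$. A \emph{gap} of $S$ is a pair $(p,q)$ with $p<q$, $x_p=x_q$, and $x_k\ne x_q$ for $p<k<q$. We denote by $S^\infty=x_1,x_2,\dots$ the periodic repetition of $S$. Gaps of infinite words are defined in the same way.

A \emph{Cartan matrix} $A=(a_{ij})$ means either a generalized Cartan matrix \cite{Kac}, not necessarily symmetrizable, or the matrix $a_{ij}=-2\cos(\pi/m_{ij})$ of a Coxeter matrix $(m_{ij})$. The reflections $\sigma_i(e_j)=e_j-a_{ij}e_i$ generate a group $\W$ with length function $\ell$. It is the Weyl group in the first case and the Coxeter group of $(m_{ij})$ in the second. A word $S$ is \emph{reduced} if $\ell(\sigma_{x_1}\cdots\sigma_{x_s})=s$.

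The next statement is found in \cite[Sections 5.4 and 6.4]{Hum} and in \cite[Lemma 3.11, Theorem 4.3, and Proposition 4.9]{Kac}.

\begin{prop}\label{roots}
\begin{itemize}
\item[(a)] For $w\in\W$ and $i\in I$, either $we_i>0$ or $we_i<0$. The former holds if and only if $\ell(w\sigma_i)>\ell(w)$.
\item[(b)] If $A$ is indecomposable, then $\W$ is finite if and only if $\rho(2\,\Id-A)<2$.
\end{itemize}
\end{prop}

A valued quiver, possibly with oriented cycles, is encoded by a skew-symmetrizable integral $n\times n$ matrix $B$. Let $(b_{ij})$ be an integral matrix with $n$ columns whose first $n$ rows form such a matrix. Its \emph{mutation} $\mu_x$ at $x\in I$ negates the entries lying in row $x$ or column $x$, and replaces every other entry $b_{ij}$ with
\[
b_{ij}+[b_{ix}]_+[b_{xj}]_+-[-b_{ix}]_+[-b_{xj}]_+.
\]
Given $B$ and a word $S$, we define $n\times n$ matrices $B_k=(b^{(k)}_{ij})$ and $C_k$ by
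\[
\begin{pmatrix}B_k\\C_k\end{pmatrix}=\mu_{x_k}\cdots\mu_{x_1}\begin{pmatrix}B\\ \Id\end{pmatrix}.
\]
The word $S$ is \emph{green for} $B$ if $C_{k-1}e_{x_k}>0$ for all $k$ (see \cite{DK}), and it is a \emph{loop for} $B$ if $B_s=B$. Replacing $B$ with $-B$ replaces each $B_k$ with $-B_k$.

We quote \cite[Corollary 5.5]{GHKK}.

\begin{prop}\label{signs}
For all $B$ and $S$, each column of each $C_k$ is either $>0$ or $<0$.
\end{prop}

Starting with indeterminates $z_1,\dots,z_n$, the word $S$ also produces a sequence of \emph{clusters}. The $k$th step replaces the variable $z_x$ of the current cluster, where $x=x_k$, with
\[
z_x^{-1}\Bigl(\prod_i z_i^{[b^{(k-1)}_{ix}]_+}+\prod_i z_i^{[-b^{(k-1)}_{ix}]_+}\Bigr).
\]
The matrices $B$ and $-B$ give the same clusters. For $\eps=\pm$, we write $C_k^\eps$ for the matrix $C_k$ associated with $\eps B$.

Part (a) below combines \cite[Proposition 5.6 and Corollary 6.3]{FZ}, \cite[Theorem 1.2]{NZ}, Proposition \ref{signs}, and the positivity theorem \cite{LS}. Part (b) is \cite[Proposition 2.9]{FG}. Both are used only in Section \ref{entropy}.

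\begin{prop}\label{Fpoly}
Let $B$ be skew-symmetric and put $\hat y_j=\prod_iz_i^{b_{ij}}$.
\begin{itemize}
\item[(a)] The $j$th variable of the $k$th cluster equals $z^{g}F_{j,k}(\hat y_1,\dots,\hat y_n)$, where $g$ is the $j$th column of $(C_k^{T})^{-1}$, and the $F$-polynomial $F_{j,k}$ has nonnegative coefficients and constant term $1$.
\item[(b)] Let $D_k$ be the matrix whose $(i,j)$ entry is the degree of $F_{j,k}$ in its $i$th argument. Then $D_0=0$, the matrix $D_k$ differs from $D_{k-1}$ only in the column $x=x_k$, and
\[
D_ke_x=-D_{k-1}e_x+\sum_i[b^{(k-1)}_{xi}]_+D_{k-1}e_i+[-C^+_{k-1}e_x]_++[C^-_{k-1}e_x]_+.
\]
\end{itemize}
\end{prop}

\section{Weightings and reduced words}

\begin{defn}\label{valued}
A \emph{valued word} is a word $S=x_1,\dots,x_s$ together with real numbers $v_k(i)\ge0$, given for $1\le k\le s$ and $i\ne x_k$. It determines linear involutions $R_k$ of $\mathbb R^n$ and vectors $\beta_{p,q}$, $p\le q$, by
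\[
R_ke_{x_k}=-e_{x_k},\qquad R_ke_i=e_i+v_k(i)e_{x_k}\ \ (i\ne x_k),\qquad
\beta_{p,q}=R_p\cdots R_{q-1}e_{x_q}.
\]
The valued word is \emph{coherent} if, whenever $p\le q$ and $\beta_{p,r}>0$ for all $p\le r<q$, we have either $\beta_{p,q}>0$ or $\beta_{p,q}<0$. A \emph{weighting} is a sequence of positive real numbers $\omega_1,\dots,\omega_s$ such that, for every gap $(p,q)$,
\begin{equation}\label{ineq}
\omega_p+\omega_q\le\sum_{p<k<q}v_k(x_q)\,\omega_k.
\end{equation}
\end{defn}

\begin{thm}\label{criterion}
For a coherent valued word, the following are equivalent.
\begin{itemize}
\item[(a)] $\beta_{1,q}>0$ for all $q$.
\item[(b)] There exists a weighting.
\item[(c)] $\beta_{p,q}>0$ for all $p\le q$.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\implies$(b) Put $w_k=R_1\cdots R_k$. Then $w_ke_{x_k}=-\beta_{1,k}$, and $w_ke_i=w_{k-1}e_i+v_k(i)\beta_{1,k}$ for $i\ne x_k$. Hence, for a gap $(p,q)$,
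\[
\beta_{1,q}=w_{q-1}e_{x_q}=-\beta_{1,p}+\sum_{p<k<q}v_k(x_q)\beta_{1,k}.
\]
If $\omega_k$ is the sum of the coordinates of $\beta_{1,k}$, then $\omega_k>0$ and \eqref{ineq} holds with equality.

(b)$\implies$(c) Suppose that some $\beta_{p,q}$ is not $>0$, and choose one with $q-p$ minimal. Then $p<q$. Put $\gamma_k=\beta_{k,q}$ for $p\le k\le q$, so that $\gamma_k=R_k\gamma_{k+1}$ for $k<q$. Minimality gives $\gamma_k>0$ for $k>p$, and minimality together with coherence gives $\gamma_p<0$. The vectors $\gamma_p$ and $\gamma_{p+1}$ differ only in the coordinate $x_p$, so all their other coordinates vanish. Thus $\gamma_p=-\kappa e_{x_p}$ with $\kappa>0$.

Let $V_k$ be the span of $e_{x_k},\dots,e_{x_q}$. We have $R_kV_{k+1}\subset V_k$ and $\gamma_k\in V_k$. Define a linear form $\varphi_k$ on $V_k$ by
\[
\varphi_k(e_i)=\omega_r-\sum_{k\le j<r}v_j(i)\,\omega_j,
\]
where $r$ is the least index with $r\ge k$ and $x_r=i$. In particular, $\varphi_k(e_{x_k})=\omega_k$. We claim that
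\begin{equation}\label{monotone}
\varphi_{k+1}(e_i)\le\varphi_k(R_ke_i)\qquad\text{for }p\le k<q\text{ and }e_i\in V_{k+1}.
\end{equation}
If $i\ne x_k$, the right side is $\varphi_k(e_i)+v_k(i)\omega_k$, which equals the left side. If $i=x_k$, then $k$ begins a gap $(k,r)$ with $r\le q$. In that case \eqref{monotone} reads
\[
\omega_r-\sum_{k<j<r}v_j(i)\,\omega_j\le-\omega_k,
\]
which is \eqref{ineq}. This proves the claim.

Since $\gamma_{k+1}$ is a nonnegative combination of the vectors $e_i\in V_{k+1}$, it follows from \eqref{monotone} that $\varphi_{k+1}(\gamma_{k+1})\le\varphi_k(\gamma_k)$ for $p\le k<q$. Therefore
\[
0<\omega_q=\varphi_q(\gamma_q)\le\varphi_p(\gamma_p)=-\kappa\,\omega_p<0,
\]
a contradiction.

(c)$\implies$(a) Take $p=1$.
\end{proof}

For the rest of this section, $A$ is a Cartan matrix and $\W$ is its group.

\begin{thm}\label{reduced}
A word $x_1,\dots,x_s$ is reduced if and only if there are positive real numbers $\omega_1,\dots,\omega_s$ such that, for every gap $(p,q)$,
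\[
\omega_p+\omega_q\le\sum_{p<k<q}|a_{x_kx_q}|\,\omega_k.
\]
\end{thm}

\begin{proof}
Put $v_k(i)=-a_{x_ki}$, so that $R_k=\sigma_{x_k}$. By Proposition \ref{roots}(a), this valued word is coherent, and it is reduced if and only if $\beta_{1,q}>0$ for all $q$. Apply Theorem \ref{criterion}.
\end{proof}

The choice $\omega_k=\delta_{x_k}$ gives the following.

\begin{cor}\label{constant}
Let $\delta$ be a strictly positive vector. A word is reduced if each of its gaps $(p,q)$ satisfies $\sum_{p<k<q}\delta_{x_k}|a_{x_kx_q}|\ge2\delta_{x_q}$.
\end{cor}

For a simply laced group and $\delta=(1,\dots,1)$, these are the reduced words of the fully commutative elements \cite{St}. Other vectors give words that are neither fully commutative nor covered by Speyer's theorem.

\begin{exa}
Let the Coxeter graph be a simply laced star with center $1$ and at least five leaves. For a set $J$ of leaves, put $\sigma_J=\prod_{j\in J}\sigma_j$. Give weight $2$ to the center and weight $1$ to each leaf. Corollary \ref{constant} shows that
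\[
\sigma_1\sigma_{J_1}\,\sigma_1\sigma_{J_2}\cdots\sigma_1\sigma_{J_m}
\]
is reduced for every sequence of sets $J_k$ with at least four elements each. Three elements are not enough, because $\sigma_1\sigma_J$ then lies in a finite group of type $D_4$.
\end{exa}

\begin{defn}
Let $A$ be indecomposable and put $\rho=\rho(2\,\Id-A)$. By the Perron--Frobenius theorem, there is a strictly positive $\delta$, unique up to a scalar, with $\sum_{j\ne i}\delta_j|a_{ji}|=\rho\delta_i$ for all $i$. For $j\ne i$, the \emph{share} of $j$ at $i$ is $\delta_j|a_{ji}|/(\rho\delta_i)$. Thus the shares of the neighbors of $i$ add up to $1$. A word is \emph{$\theta$-separated} if, for every gap $(p,q)$, the shares of $x_{p+1},\dots,x_{q-1}$ at $x_q$ add up to at least $\theta$.
\end{defn}

The words in Speyer's theorem are $1$-separated. We can now lower this threshold.

\begin{thm}\label{fraction}
Let $A$ be indecomposable, let $\rho=\rho(2\,\Id-A)$, and let $c$ be a Coxeter element of $\W$.
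\begin{itemize}
\item[(a)] Every $(2/\rho)$-separated word is reduced.
\item[(b)] The following are equivalent.
\begin{enumerate}
\item[(i)] $\W$ is infinite.
\item[(ii)] Every $1$-separated word is reduced.
\item[(iii)] $\ell(c^m)=|m|n$ for all $m\in\mathbb Z$.
\end{enumerate}
\item[(c)] For each $t<2$, some infinite irreducible Coxeter group has a $(t/\rho)$-separated word that is not reduced.
\end{itemize}
\end{thm}

\begin{proof}
(a) This is Corollary \ref{constant} for the Perron--Frobenius vector.

(b) If $\W$ is infinite, then $2/\rho\le1$ by Proposition \ref{roots}(b), so (ii) follows from (a). Each gap of the word $c^m$ contains every other letter once, so this word is $1$-separated and (ii) implies (iii). Finally, (iii) gives elements of unbounded length, which implies (i).

(c) Take $n=3$ and $m_{ij}=m\ge3$ for all $i\ne j$. Then $\rho=4\cos(\pi/m)\ge2$, so $\W$ is infinite, and all shares equal $1/2$. The word $(\sigma_1\sigma_2)^m$ represents the identity and is $(1/2)$-separated. For large $m$ we have $1/2=2\cos(\pi/m)/\rho\ge t/\rho$.
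\end{proof}

\section{Green sequences of valued quivers}

In this section $B$ is any skew-symmetrizable matrix. We make a word $S$ into a valued word by putting $v_k(i)=[b^{(k-1)}_{x_ki}]_+$, and we call its weightings \emph{weightings for} $B$.

\begin{thm}\label{green}
A word $S$ is green for $B$ if and only if it has a weighting for $B$. In that case $C_k=R_1\cdots R_k$ for all $k$, and every segment $x_{p+1},\dots,x_q$ is green for $B_p$.
\end{thm}

\begin{proof}
If $C_{k-1}e_{x_k}>0$, the mutation rule says that $C_k=C_{k-1}R_k$. By induction, if $\beta_{1,r}>0$ for all $r<q$, then $C_{q-1}=R_1\cdots R_{q-1}$ and $C_{q-1}e_{x_q}=\beta_{1,q}$. Hence $S$ is green if and only if $\beta_{1,q}>0$ for all $q$.

The same argument applies to the matrix $B_{p-1}$ and the word $x_p,\dots,x_q$. Together with Proposition \ref{signs}, it shows that the valued word is coherent. All assertions now follow from Theorem \ref{criterion}.
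\end{proof}

\begin{cor}
Suppose that no $B_k$ has an entry equal to $1$, as happens when all entries of $B$ are even. Then $S$ is green if and only if every gap $(p,q)$ has an index $k$ with $p<k<q$ and $b^{(k-1)}_{x_kx_q}>0$.
\end{cor}

\begin{proof}
The condition is necessary because the right side of \eqref{ineq} must be positive. If the condition holds, then $\omega_k=1$ is a weighting.
\end{proof}

For a loop, finitely many inequalities suffice to make all powers green.

\begin{cor}\label{loops}
Let $S$ be a loop of length $s$ for $B$, and let $\omega_1,\omega_2,\dots$ be positive numbers with $\omega_{k+s}=\omega_k$. If \eqref{ineq} holds for the $s$ gaps $(p,q)$ of $S^\infty$ with $p\le s$, then $S^\infty$ is green for $B$.
\end{cor}

\begin{proof}
By periodicity, \eqref{ineq} holds for all gaps. Apply Theorem \ref{green} to the initial segments of $S^\infty$.
\end{proof}

The setting of \cite{KP} is a special case. Given a symmetrizable generalized Cartan matrix, put $b_{ii}=0$, $b_{ij}=-a_{ij}$ for $i<j$, and $b_{ij}=a_{ij}$ for $i>j$. Then $S=1,\dots,n$ is a loop with $R_k=\sigma_{x_k}$, so $S^\infty$ is green exactly when the powers of $\sigma_1\cdots\sigma_n$ are reduced. In general, the $R_k$ do not come from a Cartan matrix.

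\begin{exa}\label{periodtwo}
For integers $a,d\ge1$, consider the period two matrix (see \cite{FM})
\[
B=\begin{pmatrix}
0&a&-1&-1&d\\
-a&0&a+d&a-1&-1\\
1&-a-d&0&a+d&-1\\
1&1-a&-a-d&0&a\\
-d&1&1&-a&0
\end{pmatrix}.
\]
Direct computation shows that $\mu_2\mu_1B$ is $B$ with all indices increased by $2$ modulo $5$. Hence $S=1,\dots,5,1,\dots,5$ is a loop. The entries $b^{(k-1)}_{x_k,x_k+j}$, $j=1,\dots,4$, are $a,-1,-1,d$ for odd $k$ and $d,-1,-1,a$ for even $k$. With all weights equal to $1$, the right side of \eqref{ineq} is $2a$ or $2d$ for $B$, and it is $2$ for $-B$. So $S^\infty$ is green for both matrices. If $a\ne d$, the reflection that $B$ attaches to a letter changes from one occurrence to the next.
\end{exa}

\section{Algebraic entropy}\label{entropy}

Let $B$ be skew-symmetric, let $S$ be a loop of length $s$ for $B$, and mutate along $S^\infty$. The $s$th cluster defines a birational map $\phi$, and the $ms$th cluster defines $\phi^m$. The \emph{algebraic entropy} of $\phi$ is the limit
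\[
\mathcal E(\phi)=\lim_{m\to\infty}\frac1m\log\deg\phi^m,
\]
which exists because degrees are submultiplicative \cite{BV}. Let $d_k$ be the largest absolute value of an exponent in the Laurent polynomials of the $k$th cluster. Clearing denominators gives $d_{ms}\le\deg\phi^m\le2n\,d_{ms}$, so we may use $d_{ms}$ in place of the degree.

For $\eps=\pm$, let $R_k^\eps$ be the reflections associated with $\eps B$. Put $E_\eps=R_1^\eps\cdots R_s^\eps$ and
\[
\lambda=\max\{\rho(E_+),\ \rho(E_+^{-1}),\ \rho(E_-),\ \rho(E_-^{-1})\}\ge1.
\]

\begin{defn}
The sign $\eps$ is \emph{green} if $S^\infty$ is green for $\eps B$. Let $P$ be a set of nonnegative integers containing $0$. The sign $\eps$ is \emph{terminating along} $P$ if there is a constant $L$ with the following property. For each $p\in P$ there is a $p'\in P$, with $p<p'\le p+L$, such that $x_{p+1},\dots,x_{p'}$ is green for $\eps B_p$ and $-R^\eps_{p+1}\cdots R^\eps_{p'}$ is a permutation matrix.
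\end{defn}

\begin{prop}\label{bounds}
\begin{itemize}
\item[(a)] If each sign is green or terminating, along the same $P$, then there is a $K$ such that $d_k\le K(k+1)^K\lambda^{k/s}$ for all $k$.
\item[(b)] If $\eps$ is green, then $d_{ms}\ge\rho(E_\eps^{-1})^m/n$ for all $m>0$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Write $M=O^*(k)$ if $\|M\|\le K(k+1)^K\lambda^{k/s}$ for some $K$ depending only on $B$ and $S$. A product of $k$ consecutive reflections $R^\eps_j$ is a power of $E_\eps$, of exponent at most $k/s$, with fewer than $s$ further factors on each side. By the Jordan normal form, this product and its inverse are $O^*(k)$.

We show that $C_k^\eps$ and its inverse are $O^*(k)$. If $\eps$ is green, this follows from Theorem \ref{green}. Otherwise $C^\eps_p=-\Pi$ for some positive $p\in P$ and some permutation matrix $\Pi$. Mutation of a $2n\times n$ matrix commutes with negating the whole matrix and with permuting its last $n$ rows. Hence $C_k^\eps=-\Pi C_k'$ for $k\ge p$, where $C_k'$ is the $C$-matrix of the word $x_{p+1},\dots,x_k$ for the initial matrix $-\eps B_p$. If $-\eps$ is green, Theorem \ref{green} gives $C_k'=R^{-\eps}_{p+1}\cdots R^{-\eps}_k$, and the assertion follows. If $-\eps$ is terminating, we repeat the argument with the signs alternating. Then every $C_k^\eps$ is, up to sign, a permutation matrix times a product of boundedly many reflections, and the assertion follows again.

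Proposition \ref{Fpoly}(b) says that $D_k=D_{k-1}(R_k^+)^T+Z_k$, where the only possibly nonzero column of $Z_k$ is $[-C^+_{k-1}e_{x_k}]_++[C^-_{k-1}e_{x_k}]_+$. Thus $Z_k=O^*(k)$. Since the reflections are involutions,
\[
D_k=\sum_{j=1}^kZ_j\bigl((R^+_{j+1}\cdots R^+_k)^{-1}\bigr)^T=\sum_{j=1}^kO^*(j)\,O^*(k-j)=O^*(k).
\]
By Proposition \ref{Fpoly}(a), every exponent vector in the $k$th cluster has the form $g+Bu$. Here $g$ is a column of $((C_k^+)^T)^{-1}$, and $u$ lies coordinatewise between $0$ and a column of $D_k$. So $d_k=O^*(k)$.

(b) We have $C^\eps_{ms}=E_\eps^m$. Apply Proposition \ref{Fpoly}(a) to $\eps B$. The $F$-polynomials have constant term $1$ and no negative coefficients, so every row of $E_\eps^{-m}$ occurs as an exponent vector in the $ms$th cluster. Finally, an $n\times n$ matrix $M$ has an entry of absolute value at least $\rho(M)/n$.
\end{proof}

The next statement applies whenever Corollary \ref{loops} holds for both signs, as in Example \ref{periodtwo}.

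\begin{cor}
If $S^\infty$ is green for both $B$ and $-B$, then
\[
\log\max_\eps\rho(E_\eps^{-1})\le\mathcal E(\phi)\le\log\lambda.
\]
If also $\det B\ne0$, then $\mathcal E(\phi)=\log\lambda$.
\end{cor}

\begin{proof}
The inequalities follow from Proposition \ref{bounds}. The mutation rule gives $(R_k^\eps)^TB_{k-1}R_k^\eps=B_k$, whence $E_\eps^TBE_\eps=B$. If $B$ is invertible, $E_\eps^{-1}$ is therefore similar to $E_\eps^T$.
\end{proof}

We turn to the two conjectures. In both of them the $R_k^\eps$ turn out to be the simple reflections of a symmetric Cartan matrix. Once this is observed, the greenness needed below can also be deduced from \cite{KP} or \cite{Sp}.

\begin{thm}\label{periodone}
Let $u_1,\dots,u_{n-1}$ be integers with $u_j=u_{n-j}$, and let $\psi$ be the map $(z_1,\dots,z_n)\mapsto(z_2,\dots,z_{n+1})$, where
\[
z_1z_{n+1}=\prod_{j=1}^{n-1}z_{j+1}^{[u_j]_+}+\prod_{j=1}^{n-1}z_{j+1}^{[-u_j]_+}.
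\]
\begin{itemize}
\item[(a)] $\mathcal E(\psi)=\log\tau$, where $\tau$ is the largest modulus of a root of one of the two polynomials $f_\eps(t)=t^n+1-\sum_j[\eps u_j]_+t^j$.
\item[(b)] $\mathcal E(\psi)>0$ if and only if $\sum_j[\eps u_j]_+\ge3$ for some $\eps$.
\end{itemize}
\end{thm}

\begin{proof}
(a) By \cite[Theorem 6.1]{FM}, there is a skew-symmetric $B$ with $b_{1,j+1}=u_j$ such that $\mu_1B$ is $B$ with all indices increased by $1$ modulo $n$. Hence $S=1,\dots,n$ is a loop, $\phi=\psi^n$, and $b^{(k-1)}_{x_k,x_k+j}=u_j$ for all $k$.

Let $\pi$ be the cyclic shift $e_i\mapsto e_{i+1}$. Then $R^\eps_{k+1}=\pi R^\eps_k\pi^{-1}$, so $E_\eps=(R^\eps_1\pi)^n$. The matrix $R_1^\eps\pi$ sends $e_j$ to $e_{j+1}+[\eps u_j]_+e_1$ for $j<n$, and it sends $e_n$ to $-e_1$. It is thus a companion matrix, with characteristic polynomial $f_\eps$ because $u_j=u_{n-j}$. The roots of $f_\eps$ are closed under inversion. So $\rho(E_\eps^{-1})=\rho(E_\eps)$ and $\lambda=\tau^n$.

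Put $r_\eps=\sum_j[\eps u_j]_+$. If $r_\eps\ge2$, the weights $\omega_k=1$ satisfy \eqref{ineq} for $\eps B$, so $\eps$ is green by Corollary \ref{loops}. If $r_\eps=0$, the $R_k^\eps$ are the simple reflections of type $A_1\times\dots\times A_1$, and any $n$ consecutive letters form a reduced word for the longest element. If $r_\eps=1$, then $n$ is even and $\eps u_{n/2}=1$. The $R_k^\eps$ are then the simple reflections of type $A_2\times\dots\times A_2$, with components $\{i,i+n/2\}$, and any $3n/2$ consecutive letters form a reduced word for the longest element.

In the last two cases these segments are green by Theorems \ref{reduced} and \ref{green}, and the longest element is the negative of a permutation matrix. So $\eps$ is terminating along the set of all nonnegative integers, and $\rho(E_\eps)=1$.

Proposition \ref{bounds}(a) now gives $0\le\mathcal E(\phi)\le\log\lambda$. If $\lambda>1$, then $\lambda=\rho(E_\eps^{-1})$ for a green sign $\eps$, and Proposition \ref{bounds}(b) gives equality. Hence $\mathcal E(\psi)=\mathcal E(\phi)/n=\log\tau$.

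(b) If $r_\eps\ge3$, then $f_\eps(1)<0$ and $f_\eps$ has a real root greater than $1$. If $r_\eps\le2$, then $f_\eps$ is $t^n+1$, $t^n-t^{n/2}+1$, or $(t^j-1)(t^{n-j}-1)$ for some $j$, and all its roots have modulus $1$.
\end{proof}

Following \cite{GP}, we call $B$ \emph{bipartite recurrent} if $I$ is a disjoint union of sets $I_0$ and $I_1$ such that $b_{ij}=0$ whenever $i,j$ lie in the same set, and mutating at all vertices of either set turns $B$ into $-B$. We number the vertices so that $I_0=\{1,\dots,r\}$. Then $S=1,\dots,n$ is a loop, and iteration of $\phi$ is the $T$-system of $B$.

Let $N$ be the symmetric matrix that agrees with $B$ in the rows $I_0$ and with $-B$ in the rows $I_1$, and put $N_\eps=[\eps N]_+$. A \emph{weakly subadditive labeling} is a strictly positive vector $\delta$ with $N_+\delta\le2\delta$ and $N_-\delta\le2\delta$ coordinatewise.

\begin{thm}\label{bipartite}
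Let $B$ be bipartite recurrent with connected quiver.
\begin{itemize}
\item[(a)] $\mathcal E(\phi)=2\operatorname{arccosh}\bigl(\tfrac12\max\{2,\rho(N_+),\rho(N_-)\}\bigr)$.
\item[(b)] $\mathcal E(\phi)=0$ if and only if there is a weakly subadditive labeling. In that case $d_k$ is bounded by a polynomial in $k$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Row $x_k$ of $B_{k-1}$ is row $x_k$ of $N$. So the $R_k^\eps$ are the simple reflections of the Cartan matrix $2\,\Id-N_\eps$.

Let $i,j$ lie in the same part. Mutation at all vertices of the other part adds $\pm(N_+N_--N_-N_+)_{ij}$ to $b_{ij}$, and this amount is $0$ because $B$ is recurrent. The remaining entries of $N_+N_-$ and $N_-N_+$ vanish, so $N_+$ and $N_-$ commute. The matrix $N_++N_-$ is irreducible, and its Perron--Frobenius eigenspace is a line spanned by a strictly positive vector $\delta$. This line is preserved by $N_\eps$. Hence $N_\eps\delta=\rho_\eps\delta$ with $\rho_\eps=\rho(N_\eps)$, and every connected component of the graph of $N_\eps$ has spectral radius $\rho_\eps$.

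If $\rho_\eps\ge2$, the weights $\omega_k=\delta_{x_k}$ show that $\eps$ is green. If $\rho_\eps<2$, the components are Dynkin diagrams of types $A$, $D$, $E$ with a common Coxeter number $h$, determined by $\rho_\eps=2\cos(\pi/h)$. The word $S^\infty$ consists of alternating blocks $I_0$ and $I_1$. Any $h$ consecutive blocks form a reduced word for the longest element \cite[Ch.~V, \S6, Exercise 2]{Bou}, which is the negative of a permutation matrix. As in the preceding proof, $\eps$ is terminating, now along the set of $p\ge0$ congruent to $0$ or $r$ modulo $n$.

Write $E_\eps=\tau_0\tau_1$, where the involution $\tau_i$ is the product of the reflections of $I_i$. Then $E_\eps$ is conjugate to its inverse. Moreover $\tau_0+\tau_1=N_\eps$, whence
\[
E_\eps+E_\eps^{-1}+2\,\Id=N_\eps^2.
\]
As $t$ runs through the eigenvalues of $E_\eps$, the number $t+t^{-1}+2$ therefore runs through the squares of the eigenvalues of $N_\eps$, which are real. It follows that $\rho(E_\eps)=1$ if $\rho_\eps\le2$, and $\log\rho(E_\eps)=2\operatorname{arccosh}(\rho_\eps/2)$ otherwise. In particular, if $\lambda>1$, then $\lambda=\rho(E_\eps^{-1})$ for a green sign $\eps$. Proposition \ref{bounds} gives $\mathcal E(\phi)=\log\lambda$, which is the stated formula.

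(b) A weakly subadditive labeling forces $\rho_+\le2$ and $\rho_-\le2$. Conversely, these two inequalities make $\delta$ such a labeling. By (a), they are equivalent to $\mathcal E(\phi)=0$. When they hold, $\lambda=1$ and the bound in Proposition \ref{bounds}(a) is a polynomial.
\end{proof}

\end{document}
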